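\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title[The conformal dimension of the long-range percolation metric]{The conformal dimension of the critical long-range percolation metric is $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In critical long-range percolation on $\Z^d$, distant vertices $x$ and $y$ are joined with probability about $\beta|x-y|^{-2d}$. The rescaled graph distance converges to a random metric on a quotient of $\R^d$. Its Hausdorff dimension is larger than $d$ and tends to infinity with $\beta$. We prove that for every $d\ge1$ and every $\beta>0$, the infimum of the Hausdorff dimensions of the quasisymmetric images of a cube in this metric is almost surely $d$. Along the way we show that, for every $p>d$, the expected $p$-modulus of the paths leaving a large box from its center decays polynomially.
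\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the \emph{critical long-range percolation metric}. Start from $\Z^d$ with edges between neighboring vertices, and independently add an edge between each other pair $x,y$ with probability about $\beta|x-y|^{-s}$. Graph distances are polylogarithmic in the Euclidean distance when $d<s<2d$ \cite{Bis04} and linear when $s>2d$ \cite{Ber04}. At the critical value $s=2d$, studied in \cite{BB01,CGS02}, the model is scale invariant. Ding and Sly \cite{DS13} for $d=1$, and B\"aumler \cite{Bau23} for all $d$, proved that distances then grow like $|x-y|^\theta$ for an exponent $\theta=\theta(d,\beta)\in(0,1)$. The value of $\theta$ is unknown, but it tends to $0$ as $\beta\to\infty$.

Ding, Fan and Huang \cite{DFH23} proved that the rescaled graph distance converges in law to a continuous random pseudo-metric $D$ on $\R^d$. For $M>0$, let $X_M$ be the compact metric space obtained from $([-M,M]^d,D)$ by identifying points at distance zero. Each macroscopic edge becomes a single point of this space, so one can picture $X_M$ as a cube pinched along a dense set of pairs of points. Its Hausdorff dimension is $d/\theta$ \cite{Bau23b}.

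Two metrics $D,D'$ on a set $X$ are \emph{quasisymmetrically equivalent} if there is a homeomorphism $\psi$ of $[0,\infty)$ such that
\[
\frac{D'(x,y)}{D'(x,z)}\le\psi\!\left(\frac{D(x,y)}{D(x,z)}\right)\quad\text{for all distinct }x,y,z\in X.
\]
The \emph{conformal dimension} of $(X,D)$ is the infimum of the Hausdorff dimension of $(X,D')$ over all such $D'$. It goes back to Pansu \cite{Pan89}, and \cite{MT10} is a general reference. It measures how much of the Hausdorff dimension survives when distances may be distorted by a bounded factor at every scale. We show that for long-range percolation none of the excess dimension survives.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $\beta>0$ and $M>0$. Almost surely, $(X_M,D)$ has conformal dimension $d$.
\end{theorem}

To our knowledge, no upper bound better than $d/\theta$ was known for any $d$ or $\beta$. The conformal dimension has been found for only a few random fractals.
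\begin{itemize}
\item The graph of linear Brownian motion has conformal dimension $3/2$, equal to its Hausdorff dimension \cite{BHL}.
\item The Brownian sphere and the Brownian tree have conformal dimensions $2$ and $1$ \cite{MT26a,MT26b}.
\item For fractal percolation, the conformal dimension is known to be smaller than the Hausdorff dimension \cite{RS21}.
\end{itemize}
Theorem~\ref{thm:main} gives examples in every dimension, with an arbitrarily large gap between the two dimensions. Its proof does not use the value of $\theta$.

The reason that the answer is $d$ is the following estimate for the discrete model. The \emph{weight} of a path, for a function $\omega\colon\Z^d\to[0,\infty)$, is the sum of $\omega$ over the distinct vertices of the path.

\begin{theorem}\label{thm:modulus}
Let $d\ge1$, $\beta>0$ and $p>d$. There are $C,\gamma>0$ such that for all $R\ge1$,
\[
\E\Big[\inf_\omega\sum_{v\in\Z^d}\omega(v)^p\Big]\le CR^{-\gamma},
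\]
where $\omega$ ranges over the functions for which every path of the long-range percolation graph from $0$ to the complement of $[-R,R]^d$ has weight at least $1$.
\end{theorem}

The range $p>d$ is optimal, since polynomial decay fails for $p\le d$ already on the subgraph $\Z^d$. For $d=1$ and $p=2$, Theorem~\ref{thm:modulus} is a vertex counterpart of the polynomial lower bound on effective resistance proved by Ding, Fan and Huang \cite{DFH25}.

We do not know whether the infimum in Theorem~\ref{thm:main} is attained, and we expect that it is not.

\subsection{Outline of the proof}

The lower bound is topological, and most of the paper is devoted to the upper bound. We use the construction of quasisymmetric metrics from weights due to Carrasco Piaggio \cite{CP13}, in the form given by Miller and Tian \cite{MT26a,MT26b}, which does not need the doubling property. At each scale one assigns weights to small balls so that a chain of small balls crossing a large ball has total weight at least $1$. The new diameter of a ball is bounded by a product of such weights over the scales. The goal is to make the $p$-th powers of these products summable for each $p>d$.

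Without the long edges, weights proportional to Euclidean size would work, but a path can avoid paying them by jumping. The remedy is to charge a path each time it uses a long edge. The cost of doing so can be spread over $k$ concentric shells around an endpoint of the edge, which reduces its $p$-th power cost by a factor of order $k^{1-p}$. Spreading weight around a point in this way is also the mechanism behind the local cut point criterion of \cite{CP14}. Here the shells are themselves crossed by shorter edges, so we obtain two coupled recursions, one for shells and one for points. They give Theorem~\ref{thm:modulus}.

The second difficulty is that a $D$-ball is not localized in $\R^d$. It contains a neighborhood of the far end of every edge that it meets. We mark the endpoints of the longest edges, together with a few exceptional cubes, and near the marks we replace the weight by a small constant. A chain either passes near marks many times, and pays for that, or has a long stretch that avoids them. The weights then depend only on a Euclidean neighborhood. Marking also lets us ignore a small hole in that neighborhood, which makes different scales nearly independent.

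Section~\ref{sec:background} recalls the model and the results that we use. Section~\ref{sec:estimates} contains the probabilistic estimates and the proof of Theorem~\ref{thm:modulus}. Section~\ref{sec:fillings} states the passage from weights to metrics. The weights are built in Section~\ref{sec:weight}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Background on long-range percolation}\label{sec:background}

\subsection{Notation and conventions}

We fix $d$ and $\beta$. Constants $C,c>0$ may depend on them and may change from line to line. The norm $|\cdot|$ is the sup norm, and $|\cdot|_2$ is the Euclidean norm. For $x\in\Z^d$ we write $B(x,R)=\{v\in\Z^d:|v-x|\le R\}$. The \emph{span} of an edge $\{x,y\}$ is $|x-y|$.

A \emph{decimal cube} is a set $10^{-i}(z+[0,1)^d)$ with $i\ge0$ and $z\in\Z^d$. For a cube $P$ and an odd integer $n$, we write $nP$ for the concentric cube with $n$ times the side length.

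\subsection{The model and its scaling limit}

Let $G$ be the random graph on $\Z^d$ in which distinct vertices $u,v$ are joined, independently, with probability
\begin{equation}\label{eq:model}
1-\exp\left(-\beta\int_{u+[0,1)^d}\int_{v+[0,1)^d}|x-y|_2^{-2d}\,dx\,dy\right).
\end{equation}
This probability is $1$ if $|u-v|=1$. Otherwise the quantity in the exponent is at most $C|u-v|^{-2d}$ in absolute value. Hence, for $R,L\ge1$,
\begin{equation}\label{eq:edges}
\E\,\#\{\text{edges of span}>L\text{ with an endpoint in }B(0,R)\}\le C(R/L)^d,
\end{equation}
and the probability that there is no such edge is at least $\exp(-C(R/L)^d)$.

We use two estimates of B\"aumler. Write $\dist_G$ for graph distance, and $\Delta_n$ for the diameter of the subgraph induced on $\{0,\dots,n-1\}^d$. By \cite{Bau23}, where a stretched exponential moment is proved,
\begin{equation}\label{eq:diam}
\sup_{n\ge1}\E\big[(n^{-\theta}\Delta_n)^m\big]<\infty\quad\text{for every }m\ge1.
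\end{equation}
By \cite{Bau23b},
\begin{equation}\label{eq:volume}
\E\,\#\{v:\dist_G(0,v)\le k\}\le Ck^{d/\theta}\quad\text{for all }k\ge1.
\end{equation}

Let $G_N$ be a copy of $G$ whose vertices are the decimal cubes of side $10^{-N}$. Spans in $G_N$ are measured between the centers of these cubes. The \emph{length} of a path in $G_N$ is $10^{-N\theta}$ times its number of edges. This defines a pseudo-metric $D_N$ on $\R^d$. For a decimal cube $Q$ of side $t\ge10^{-N}$, let $\diam_N(Q)$ be its diameter when only paths inside $Q$ are allowed. By \eqref{eq:diam}, all moments of $t^{-\theta}\diam_N(Q)$ are bounded uniformly in $N$ and $Q$.

The model is exactly self-similar. Declare two decimal cubes of side $t\ge10^{-N}$ adjacent if some edge of $G_N$ joins them. By \eqref{eq:model}, the resulting \emph{projected graph} has the law of $G$.

By \cite{DFH23}, the graph distance divided by its median at scale $n$ converges in law, locally uniformly, to the continuous pseudo-metric $D$. The median is comparable to $n^\theta$ \cite{Bau23}. So, after multiplying $D$ by a constant,
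\begin{equation}\label{eq:limit}
D_N\to D\quad\text{in law, locally uniformly, along a subsequence.}
\end{equation}
Only \eqref{eq:diam}, \eqref{eq:volume} and \eqref{eq:limit} are needed from these papers.

\subsection{Correlation inequalities}

We use the Harris and BK inequalities \cite{Gri99}. We also use the following case of Finner's inequality \cite{Fin92}. Let $U_1,\dots,U_n$ be disjoint sets of vertices, and let $E_i$ be an event determined by the edges with at least one endpoint in $U_i$. Every edge affects at most two of the events, and therefore
\begin{equation}\label{eq:finner}
\PP[E_1\cap\dots\cap E_n]\le\prod_{i=1}^n\PP[E_i]^{1/2}.
\end{equation}

\section{Estimates for long-range percolation}\label{sec:estimates}

In Section~\ref{sec:near} we show that few cubes are close to a given cube in the graph metric. In Section~\ref{sec:clear} we find many scales at which no long edge comes near a given vertex. In Section~\ref{sec:moduli} we use those scales to bound moduli of path families.

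\subsection{Cubes near a given cube}\label{sec:near}

\begin{lemma}\label{lem:near}
Let $Q$ be a decimal cube of side $t\ge10^{-N}$. Let $V_N(Q)$ be the number of decimal cubes $Q'$ of side $t$ with $D_N(Q,Q')\le200t^\theta$. For every $m\ge1$, $\E[V_N(Q)^m]$ is bounded uniformly in $N$ and $Q$.
\end{lemma}

\begin{proof}
Write $Q\leftrightarrow Q'$ if $D_N(Q,Q')\le200t^\theta$. By \eqref{eq:diam} there is a constant $T$ such that $\PP[\diam_N(Q)\le Tt^\theta]\ge1/2$. The events
\[
\{Q\leftrightarrow Q'\},\qquad\{\diam_N(Q)\le Tt^\theta\},\qquad\{\diam_N(Q')\le Tt^\theta\}
\]
are increasing. By the Harris inequality, their intersection has probability at least $\PP[Q\leftrightarrow Q']/4$. On the intersection, $Q'$ lies in the $D_N$-ball of radius $(200+2T)t^\theta$ about a fixed point of $Q$. By \eqref{eq:volume}, this ball has expected Lebesgue measure at most $Ct^d$. Summing over $Q'$ gives
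\[
\chi:=\sum_{Q'}\PP[Q\leftrightarrow Q']\le C.
\]

For higher moments we use the tree-graph argument of Aizenman and Newman \cite{AN84}. Suppose that $Q\leftrightarrow Q_i$ for $i=1,\dots,m$. Choose shortest paths from $Q$ to the $Q_i$ whose union is a forest rooted in $Q$. Cut this forest at its branch points and at the $m$ terminal vertices. We get at most $2m$ edge-disjoint paths, each of length at most $200t^\theta$. The cubes containing their endpoints label the vertices of a tree with root $Q$, and the number of possible shapes of this tree depends only on $m$. Apply the BK inequality, and sum over the labels from the leaves to the root. This gives $\E[V_N(Q)^m]\le C_m\chi^{2m}$.
\end{proof}

\subsection{Clear scales}\label{sec:clear}

Call an integer $i\ge1$ \emph{clear} if no edge of $G$ of span greater than $10^{i-1}$ has an endpoint in $B(0,2\cdot10^i)$.

\begin{lemma}\label{lem:clear}
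There are $c,C>0$ such that, for any set $W$ of $t$ consecutive positive integers, the probability that fewer than $ct$ elements of $W$ are clear is at most $Ce^{-ct}$.
\end{lemma}

\begin{proof}
The integers that a given edge prevents from being clear form an interval. For an interval $J=\{i,\dots,i+h\}\subset W$, let $\xi_J$ be the indicator that $G$ has an edge whose interval meets $W$ exactly in $J$. The $\xi_J$ depend on disjoint sets of edges, so they are independent. An edge counted by $\xi_J$ has span greater than $10^{i+h-1}$ and an endpoint in $B(0,2\cdot10^i)$. Hence
\[
\PP[\xi_J=0]\ge\exp(-C10^{-hd}).
\]

Fix $h_0$, and call $J$ short if $h\le h_0$. A given element of $W$ lies in no short $J$ with $\xi_J=1$ with probability at least
\[
c_0:=\exp\Big(-C\sum_{h\ge0}(h+1)10^{-hd}\Big)>0.
\]
These events are independent for elements more than $h_0$ apart. So, except with probability exponentially small in $t$, at least $c_0t/(2h_0+2)$ elements of $W$ are not covered by short intervals.

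The other intervals cover at most $Y=\sum_{J\text{ not short}}|J|\,\xi_J$ elements, and
\[
\E[e^Y]\le\exp\Big(Ct\sum_{h>h_0}e^{h+1}10^{-hd}\Big)\le\exp\big(Ct(e/10)^{h_0}\big).
\]
If $h_0$ is large enough, Markov's inequality shows that $\PP[Y\ge c_0t/(4h_0+4)]$ is exponentially small in $t$. The elements of $W$ that remain uncovered are clear.
\end{proof}

\subsection{Moduli of path families}\label{sec:moduli}

Fix $p>d$. Let $\Gamma$ be a family of paths in $G$, all of which meet a finite set $U$. A function $\omega\colon U\to[0,\infty)$, extended by zero, \emph{charges} $\Gamma$ if every path in $\Gamma$ has weight at least $1$. Its \emph{cost} is $\sum_v\omega(v)^p$. The least possible cost is the \emph{modulus} $\Mod\Gamma$. The maximum of several functions costs at most the sum of their costs.

For $x\in\Z^d$ and $R=10^i$ with $i\ge1$, put $A(x,R)=B(x,3R)\setminus B(x,R/2)$. These shells are disjoint for different $i$. We consider three families.
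\begin{itemize}
\item $\Gamma(x,R)$ consists of the paths in $A(x,R)$ from $B(x,R)$ to the complement of $B(x,2R)$ whose edges have span at most $R/10$. Here $U=A(x,R)$.
\item $\Pi(x,R)$ consists of all paths from $x$ to the complement of $B(x,2R)$. Here $U=B(x,3R)$.
\item $\Lambda(x,R)$ consists of the self-avoiding paths that meet $B(x,R)$, have both endpoints outside $B(x,5R)$, and have all other vertices in $B(x,5R)$. Here $U=B(x,5R)$.
\end{itemize}
Note that $\Mod\Lambda(x,R)$ is determined by the edges with an endpoint in $B(x,5R)$.

\begin{proposition}\label{prop:moduli}
There are $C,\gamma>0$, depending on $p$, such that each of $\Gamma(x,R)$, $\Pi(x,R)$ and $\Lambda(x,R)$ has expected modulus at most $CR^{-\gamma}$.
\end{proposition}

Theorem~\ref{thm:modulus} follows from the bound for $\Pi$.

\begin{proof}
Write $g_i=\E\Mod\Gamma(0,10^i)$ and $f_i=\E\Mod\Pi(0,10^i)$. Both are finite. We begin with two observations.

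First, suppose that a path starts in $B(x,R)$ and leaves $B(x,2R)$, using only edges of span at most $R/10$ until it does so. Then it contains a member of $\Gamma(x,R)$: take the part between its first exit from $B(x,2R)$ and its last previous visit to $B(x,R)$.

Second, for a pair $e$ containing $y$, let $\Pi_e(y,R)$ consist of the paths in $\Pi(y,R)$ that do not use $e$. Its modulus is independent of the event $\{e\in G\}$ and is at most $\Mod\Pi(y,R)$. Therefore
\begin{equation}\label{eq:palm}
\E\big[\one_{\{e\in G\}}\Mod\Pi_e(y,10^i)\big]\le\PP[e\in G]\,f_i.
\end{equation}

\emph{Step 1: from shells to points.} Fix an integer $k\ge1$. Let $q(t)$ be the supremum, over sets of $t$ consecutive positive integers, of the probability that fewer than $k$ of them are clear. We claim that
\begin{equation}\label{eq:rec1}
f_i\le q(i)+k^{-p}\sum_{t=0}^{i-1}q(t)\,g_{i-t}.
\end{equation}
If fewer than $k$ of $1,\dots,i$ are clear, we charge $\Pi(0,10^i)$ by putting weight $1$ at the origin. Otherwise let $S$ be the set of the $k$ largest clear integers not exceeding $i$. By the first observation, every path in $\Pi(0,10^i)$ contains a member of $\Gamma(0,10^j)$ for each $j\in S$. The optimal functions for these families have disjoint supports. Their average charges $\Pi(0,10^i)$ at cost
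\[
k^{-p}\sum_{j\in S}\Mod\Gamma(0,10^j).
\]
If $j\in S$, then fewer than $k$ of $j+1,\dots,i$ are clear. That event depends on edges of span greater than $10^j$, so it is independent of $\Mod\Gamma(0,10^j)$. Taking expectations gives \eqref{eq:rec1}.

\emph{Step 2: from points to shells.} We claim that for integers $i>h\ge1$,
\begin{equation}\label{eq:rec2}
g_i\le C_010^{-h(p-d)}g_{i-h}+C_010^{hd}f_{i-h},
\end{equation}
where $C_0$ does not depend on $h$ or $i$. Put $R=10^i$, $R'=10^{i-h}$ and $n=10^{h-1}$. It is enough to charge the self-avoiding paths in $\Gamma(0,R)$.

Consider first a path whose edges all have span at most $R'/10$. For $t=0,\dots,n-1$, let $v_t$ be its first vertex with $|v_t|>R+10tR'$. Choose $x_t\in R'\Z^d$ within $R'/2$ of $v_t$. The path contains a member of each $\Gamma(x_t,R')$, and the shells $A(x_t,R')$ are disjoint. So all such paths are charged by $n^{-1}$ times the maximum of the optimal functions for the families $\Gamma(x,R')$, $x\in R'\Z^d\cap B(0,3R)$. The expected cost is at most $Cn^{-p}10^{hd}g_{i-h}$.

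Now consider a path that uses an edge $e$ of span greater than $R'/10$. The endpoints of the path are more than $R$ apart, and $e$ has span at most $R/10$. Removing $e$ leaves two subpaths, and the endpoints of one of them are more than $2R'$ apart. That subpath, read from $e$, belongs to $\Pi_e(y,R')$ for an endpoint $y$ of $e$. We charge all these families, for all such $e$ with endpoints in $B(0,3R)$. By \eqref{eq:edges} and \eqref{eq:palm}, the expected cost is at most $C10^{hd}f_{i-h}$. Take the maximum of all the functions used and restrict it to $A(0,R)$. This proves \eqref{eq:rec2}.

\emph{Step 3: solving the recursions.} With $c$ as in Lemma~\ref{lem:clear}, we have $q(t)\le Ce^{-ct}$ for $t\ge k/c$. So if $0<\gamma\le\min(1/k,c/5)$, then
\[
\sum_{t\ge0}10^{\gamma t}q(t)\le C_1k,
\]
where $C_1$ does not depend on $k$ or $\gamma$. Choose $h$, then $k$, and then $\gamma$ in the above range, so that
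\[
C_010^{-h(p-d)}\le\tfrac18,\qquad C_0C_110^{hd}k^{1-p}\le\tfrac18,\qquad10^{\gamma h}\le2.
\]
Suppose that $g_j\le A10^{-\gamma j}$ for all $j\le i-h$. Then \eqref{eq:rec1} gives
\[
f_{i-h}\le(C_1k+AC_1k^{1-p})\,10^{-\gamma(i-h)},
\]
and \eqref{eq:rec2} gives
\[
g_i\le\big(A/2+2C_0C_1k10^{hd}\big)10^{-\gamma i}.
\]
For $A$ large, induction yields $g_i\le A10^{-\gamma i}$ for all $i$. The bound for $f_i$ follows from \eqref{eq:rec1}.

\emph{Step 4: the family $\Lambda$.} Follow a path in $\Lambda(x,R)$ from one of its vertices in $B(x,R)$ until it leaves $B(x,2R)$. If all the edges used have span at most $R/10$, the path contains a member of $\Gamma(x,R)$. Otherwise it leaves some $y\in B(x,2R)$ along an edge $e$ of span greater than $R/10$. The part of the whole path that precedes $y$, read backwards, then belongs to $\Pi_e(y,R)$. Since $B(y,3R)\subset B(x,5R)$, we conclude from \eqref{eq:edges} and \eqref{eq:palm} that $\E\Mod\Lambda(x,10^i)\le g_i+Cf_i$.
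\end{proof}

\section{Hyperbolic fillings}\label{sec:fillings}

A hyperbolic filling of a compact metric space is a graph whose vertices are balls of radii $\alpha^j$, $j\ge0$. Reweighting this graph changes the metric on its boundary quasisymmetrically \cite{CP13}. We need only the following consequence, which is a slight restatement of a result of Miller and Tian.

Let $(X,D)$ be a metric space and $\alpha\in(0,1)$. A sequence of functions $\sigma_j\colon X\to[0,1]$, $j\ge1$, is \emph{admissible} if $\sum_{i=0}^L\sigma_j(x_i)\ge1$ whenever
\begin{equation}\label{eq:chain}
D(x_{i-1},x_i)\le8\alpha^j\quad(1\le i\le L)\qquad\text{and}\qquad D(x_0,x_L)\ge\tfrac23\alpha^{j-1}.
\end{equation}

\begin{proposition}\label{prop:metric}
Let $(X,D)$ be compact and connected. Let $\alpha$ be smaller than a suitable universal constant, let $\eta>0$, and let $(\sigma_j)$ be admissible. Then there are a metric $D'$, quasisymmetrically equivalent to $D$, and a constant $C$ such that for all $x\in X$ and $n\ge1$, the open $D$-ball of radius $\alpha^n$ about $x$ has $D'$-diameter at most
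\[
C\prod_{j=1}^n\Big(\eta+2\sup\{\sigma_j(y):D(x,y)\le27\alpha^j\}\Big).
\]
\end{proposition}

\begin{proof}
We deduce this from \cite[Lemma~2.3]{MT26b}, which summarizes \cite[Section~5]{MT26a}. That lemma applies to a compact space contained in a ball of radius $1$. It assumes $\sum_i\sigma_j(x_i)\ge1$ for each sequence such that the balls of radius $4\alpha^j$ about consecutive points meet and, for some $y$, the first of them meets the ball of radius $\alpha^{j-1}$ about $y$ while the last is not contained in the ball of radius $2\alpha^{j-1}$ about $y$. Its conclusion is the bound above, with $26$ in place of $27$, for the points $x$ of nested maximal $\alpha^n$-separated sets $A_n$.

The sequences just described satisfy \eqref{eq:chain} when $\alpha\le1/24$. To normalize the diameter, multiply $D$ by $\alpha^{j_0}$, shift the indices by $j_0$, and use the weight $1$ on the first $j_0$ levels. This only changes $C$. Finally, given $x\in X$, take $x'\in A_n$ with $D(x,x')<\alpha^n$. The ball of radius $\alpha^n$ about $x$ lies in the ball of radius $2\alpha^n$ about $x'$. Since $X$ is connected, quasisymmetry makes the $D'$-diameter of the latter comparable to that of the ball of radius $\alpha^n$ about $x'$.
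\end{proof}

\section{Constructing an admissible weight}\label{sec:weight}

In this section we work in $G_N$, with estimates that are uniform in $N$. Fix $p\in(d,d+1)$, and let $\gamma$ be given by Proposition~\ref{prop:moduli}. Choose integers $v<u<H$ with
\begin{equation}\label{eq:parameters}
v=3d+3,\qquad u\theta\ge v+3,\qquad(H-u)\gamma\ge4(ud+d+3).
\end{equation}
Let $b$ be a small negative power of $10$, and set
\[
a=b^H,\qquad\alpha=a^\theta,\qquad\lambda=b^v,\qquad\eta=b^{Hd+2},\qquad R=b^{u-H}.
\]
From now on constants may depend on $p,u,H$, but not on $b$, $N$ or the level $j$. All statements hold for sufficiently small $b$.

A \emph{level-$j$ cube} is a decimal cube of side $a^j$. Fix $j\ge0$ with $a^{j+1}\ge10^{-N}$, and write
\[
s=a^j,\qquad r=\alpha^j,\qquad\rho=\alpha^{j+1}.
\]
We use the following terms relative to $j$.
\begin{itemize}
\item A \emph{cell} is a level-$(j+1)$ cube. A \emph{block} is a decimal cube of side $b^us$, so it is $R$ cells wide.
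\item An edge of $G_N$ is \emph{long} if its span exceeds $b^2s$.
\item We identify the projected graph on cells with a copy of $G$ on $\Z^d$. A \emph{site} is a cell $x\in R\Z^d$. Each block contains one site $x$ and is contained in $B(x,R)$.
\item A site $x$ is \emph{cheap} if $\Mod\Lambda(x,R)\le R^{-\gamma/2}$ in this projected graph, and \emph{expensive} otherwise.
\end{itemize}

\begin{definition}\label{def:regular}
Let $P$ be a level-$j$ cube, and let $I\subset5P$ be a union of at most $9^d$ cells. Two cells of $5P$ are \emph{linked} if they are joined by a path of $G_N$ in $5P$ that has length at most $200\rho$ and has no edge with both endpoints in $I$. In particular each cell is linked to itself. The pair $(P,I)$ is \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] At most $b^{-3d}$ cells of $5P\setminus I$ contain an endpoint of a long edge.
\item[(R2)] Every decimal cube $Q\subset5P\setminus I$ of side $t\in[as,s]$ has $\diam_N(Q)\le b^{-1}t^\theta$.
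\item[(R3)] Every cell of $5P$ is linked to at most $b^{-1}$ cells.
\item[(R4)] At most $b^{-1/2}$ expensive sites $x\subset5P$ have $B(x,5R)$ disjoint from $I$.
\end{enumerate}
The cube $P$ is \emph{regular} if $(P,I)$ is regular for some $I$. It is \emph{good} if all level-$j$ cubes in $3P$ are regular, and \emph{bad} otherwise.
\end{definition}

The hole $I$ is there so that regularity of $(P,I)$ depends only on the edges with an endpoint in $7P\setminus I$. This is immediate from the four conditions.

\begin{lemma}\label{lem:regular}
For every $K>0$ and all sufficiently small $b$, each fixed pair $(P,I)$ is regular with probability at least $1-b^K$.
\end{lemma}

\begin{proof}
The number of long edges with an endpoint in $5P$ is a sum of independent indicators. Its mean is at most $Cb^{-2d}$ by \eqref{eq:edges}. So it exceeds $b^{-3d}/2$ with probability at most $e^{-1/b}$, which handles (R1).

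Conditions (R2) and (R3) each concern at most $Cb^{-Hd}$ cubes. By \eqref{eq:diam} and Lemma~\ref{lem:near}, each cube violates the required bound with probability at most $C_mb^m$, for every $m$.

For (R4), there are at most $Cb^{-ud}$ sites in $5P$. By Proposition~\ref{prop:moduli} and Markov's inequality, each is expensive with probability at most $CR^{-\gamma/2}$. Fix $m$. If (R4) fails and $b$ is small, there are $m$ expensive sites $x$ for which the sets $B(x,5R)$ are disjoint. By \eqref{eq:finner} and \eqref{eq:parameters}, this has probability at most
\[
(Cb^{-ud}R^{-\gamma/4})^m\le b^m.\qedhere
\]
\end{proof}

Put $\delta=1/(2Hd+4)$. The \emph{ancestors} of a level-$n$ cube are the cubes of levels $0,\dots,n-1$ that contain it.

\begin{lemma}\label{lem:ancestors}
Let $n\ge1$ with $a^n\ge10^{-N}$. Except with probability at most $b^n$, every level-$n$ cube meeting $[-M,M]^d$ has at most $\delta n$ bad ancestors.
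\end{lemma}

\begin{proof}
Fix a level-$n$ cube $P_n$, with ancestors $P_0\supset\dots\supset P_{n-1}$. Put $I_j=9P_{j+1}$. This is a union of $9^d$ level-$(j+1)$ cubes. It lies in $3P_j$, and hence in $5P'$ for every level-$j$ cube $P'\subset3P_j$. Let $E_j$ be the event that $(P',I_j)$ fails to be regular for at least one such $P'$.

If $P_j$ is bad, then $E_j$ occurs. The event $E_j$ is determined by the edges with an endpoint in $9P_j\setminus9P_{j+1}$, and these sets are disjoint for different $j$. By \eqref{eq:finner} and Lemma~\ref{lem:regular}, for every $J\subset\{0,\dots,n-1\}$,
\[
\PP[P_j\text{ is bad for all }j\in J]\le(3^db^K)^{|J|/2}.
\]
There are at most $2^n$ choices of $J$, and at most $(2M+2)^db^{-Hdn}$ choices of $P_n$. The lemma follows by taking $K=2(Hd+2)/\delta$ and then $b$ small.
\end{proof}

We now define the weight at level $j+1$. For every regular level-$j$ cube $P$, fix a set $I_P$ such that $(P,I_P)$ is regular. A cell is \emph{marked} if it lies in one of the sets $I_P$ or contains an endpoint of a long edge. A point of $\R^d$ is \emph{near a mark} if its $D_N$-distance to some marked cell is at most $100\rho$.

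For every cheap site $x$, fix a function on cells that charges $\Lambda(x,R)$ at least cost. Let $\omega$ be the pointwise maximum of these functions. Since there are at most $Cb^{-ud}$ sites in $7P$, every level-$j$ cube $P$ satisfies
\begin{equation}\label{eq:omega}
\sum_{\text{cells }Q\subset5P}\omega(Q)^p\le Cb^{-ud}R^{-\gamma/2}.
\end{equation}

\begin{definition}\label{def:weight}
For $y\in\R^d$, let $P(y)$ be the level-$j$ cube containing $y$, and set
\[
\sigma^N_{j+1}(y)=
\begin{cases}
\lambda&\text{if $y$ is near a mark},\\
1&\text{if $y$ is not near a mark and $P(y)$ is not regular},\\
1\wedge\displaystyle\sum_{Q:\,D_N(y,Q)\le9\rho}\omega(Q)&\text{otherwise},
\end{cases}
\]
where the sum is over cells. For a cell $Q$, set
\[
\varrho^N(Q)=\eta+2\sup\{\sigma^N_{j+1}(y):D_N(y,Q)\le28\rho\}.
\]
\end{definition}

The next lemma is admissibility, with some room to spare so that it survives the limit $N\to\infty$.

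\begin{lemma}\label{lem:admissible}
Let $x_0,\dots,x_L\in\R^d$ satisfy $D_N(x_{i-1},x_i)\le9\rho$ for $1\le i\le L$, and $D_N(x_0,x_L)\ge r/2$. Then $\sum_{i=0}^L\sigma^N_{j+1}(x_i)\ge1$.
\end{lemma}

\begin{proof}
By Definition~\ref{def:weight}, we may assume that fewer than $1/\lambda$ of the indices $i$ have $x_i$ near a mark, and that $P(x_i)$ is regular for all other $i$.

\emph{Step 1: a long stretch without marks.} The indices that are not near a mark form at most $2/\lambda$ runs of consecutive integers. The steps of the chain that are not within a run have total $D_N$-size at most $18\rho/\lambda$. This is at most $r/4$, because $\rho/(\lambda r)=b^{H\theta-v}$ is small. So the first and last points of some run are at distance at least $\lambda r/8$.

Join the consecutive points of this run by geodesics of $G_N$. Each vertex of the resulting path is within $9\rho$ of a point of the run. Hence the path meets no marked cell, and in particular it uses no long edge. It starts in a regular cube $P$, and it avoids $I_P$. Stop the path when it first leaves $3P$, if it does so. Project it to the cells and erase loops. We get a self-avoiding path $\pi$ of cells in $5P\setminus I_P$.

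\emph{Step 2: $\pi$ meets at least $b^{-1}$ blocks.} Suppose first that the path was stopped. Then $\pi$ goes from $P$ to the complement of $3P$ in steps of Euclidean size at most $2b^2s$. Blocks have side at most $b^2s$, so $\pi$ meets at least $cb^{-2}\ge b^{-1}$ of them.

Suppose instead that the path stays in $3P$. The part of a block outside $I_P$ is a union of at most $C\log(1/b)$ decimal cubes with sides in $[as,b^us]$. Indeed, take the maximal decimal subcubes of the block that are disjoint from $I_P$; there are boundedly many of each size. By (R2), each of these pieces has $D_N$-diameter at most $b^{-1}b^{u\theta}r$. The pieces met by $\pi$ are connected to one another by edges of $G_N$, each of length at most $b^{u\theta}r$, and they contain the two ends of the run. So if $\pi$ meets $n$ blocks, then
\[
\lambda r/8\le Cn\log(1/b)\,b^{u\theta-1}r.
\]
By \eqref{eq:parameters}, this gives $n\ge cb^{-2}/\log(1/b)\ge b^{-1}$.

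\emph{Step 3: a cheap site.} By Step 2, there are at least $b^{-1}$ sites $x\subset5P$ such that $\pi$ meets $B(x,R)$. For at most $C$ of them, $B(x,5R)$ meets $I_P$ or contains an endpoint of $\pi$. By (R4), at most $b^{-1/2}$ of the others are expensive. So there is a cheap site $x$ such that $\pi$ contains a member of $\Lambda(x,R)$. It follows that $\sum_{Q\in\pi}\omega(Q)\ge1$.

Every cell of $\pi$ is within $9\rho$ of a point of the run, and the third case of Definition~\ref{def:weight} applies at all points of the run. So the values of $\sigma^N_{j+1}$ on the run add up to at least $1$.
\end{proof}

\begin{lemma}\label{lem:sum}
For every level-$j$ cube $P$,
\[
\sum_{\text{cells }Q\subset P}\varrho^N(Q)^p\le
\begin{cases}
b&\text{if $P$ is good},\\
b^{-Hd-1}&\text{if $P$ is bad}.
\end{cases}
\]
\end{lemma}

\begin{proof}
There are $b^{-Hd}$ cells in $P$, and $\varrho^N\le3$. This proves the second bound. Assume now that $P$ is good. Links will refer to the pair $(P,I_P)$.

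Let $Q\subset P$ be a cell. Consider a path of $G_N$ that starts in $Q$, has length at most $200\rho$, and has all its vertices except possibly the last in unmarked cells. We claim that it stays in $3P$ and meets only cells linked to $Q$. The path has no long edge and no edge with both endpoints in $I_P$. So the cells that it meets, up to its first exit from $3P$, are linked to $Q$. If it did exit, there would be at least $cb^{-2}$ such cells, contrary to (R3). This proves the claim.

Now let $D_N(y,Q)\le28\rho$. If $y$ is near a mark, then $\sigma^N_{j+1}(y)=\lambda$, and some marked cell is within $128\rho$ of $Q$. Apply the claim to a geodesic from $Q$ to that cell, stopped at the first marked cell. We find that $Q$ is linked to a marked cell.

If $y$ is not near a mark, let $Q'$ be any cell with $D_N(y,Q')\le9\rho$. A geodesic from $Q$ to $y$, followed by one from $y$ to $Q'$, meets no marked cell. By the claim, $Q'$ is linked to $Q$. The claim also shows that $y\in3P$, so $P(y)$ is regular. Combining the two cases,
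\begin{equation}\label{eq:rho}
\varrho^N(Q)\le\eta+2\lambda\one_{\{Q\text{ is linked to a marked cell}\}}+2\sum_{Q'\text{ linked to }Q}\omega(Q').
\end{equation}

By (R1), and because boundedly many of the sets $I_{P'}$ meet $5P$, there are at most $Cb^{-3d}$ marked cells in $5P$. By (R3), at most $Cb^{-3d-1}$ cells are linked to one of them. By (R3) and H\"older's inequality,
\[
\sum_{Q\subset P}\Big(\sum_{Q'\text{ linked to }Q}\omega(Q')\Big)^p\le b^{-p}\sum_{Q'\subset5P}\omega(Q')^p.
\]
So \eqref{eq:rho} and \eqref{eq:omega} give
\[
\sum_{Q\subset P}\varrho^N(Q)^p\le C\big(b^{-Hd}\eta^p+b^{-3d-1}\lambda^p+b^{-p-ud}R^{-\gamma/2}\big).
\]
Each of the three terms in parentheses is at most $b^2$, by \eqref{eq:parameters} and $1<p<d+1$. The right side is therefore at most $b$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Skorokhod's theorem, we may assume that the convergence \eqref{eq:limit} holds almost surely. The graph $G_N$ is determined by $D_N$, so all the objects of Section~\ref{sec:weight} are defined on the same probability space. Throughout, $N$ runs along the subsequence in \eqref{eq:limit}. Write $K=[-M,M]^d$. The space $X_M$ is a continuous image of $K$, so it is compact and connected.

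\emph{Step 1: the lower bound.} For a decimal cube $Q$ of side $t$, let $V(Q)$ be the number of decimal cubes $Q'$ of side $t$ with $D(Q,Q')<t^\theta$. Then $V(Q)\le\liminf_NV_N(Q)$. By Lemma~\ref{lem:near} and Fatou's lemma, all moments of $V(Q)$ are bounded uniformly in $Q$. By the Borel--Cantelli lemma, almost surely $V(Q)\le t^{-1/2}$ for all sufficiently small decimal cubes $Q$ meeting $K$.

A continuum with more than one point meets at least a constant times $t^{-1}$ cubes of side $t$. So $D$ vanishes identically on no such continuum in $K$. In other words, the fibers of the map $K\to X_M$ are totally disconnected. By Hurewicz's theorem \cite[Theorem~VI.7]{HW41}, a continuous map between compact metric spaces with zero-dimensional fibers cannot lower topological dimension. Hence $X_M$ has topological dimension at least $d$. Hausdorff dimension is at least topological dimension \cite[Theorem~VII.2]{HW41}, so the conformal dimension is at least $d$.

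\emph{Step 2: summing over scales.} Fix $p\in(d,d+1)$. Take $b<10^{-2d}$ small enough for Section~\ref{sec:weight} and Proposition~\ref{prop:metric}. For a level-$n$ cube $Q$ and $j\le n$, let $Q_j$ be the level-$j$ cube containing it.

Suppose that the conclusion of Lemma~\ref{lem:ancestors} holds for $n$. In the product $\prod_{j=1}^n\varrho^N(Q_j)^p$, multiply the $j$-th factor by $b^{Hd+2}$ whenever $Q_{j-1}$ is bad. By Lemma~\ref{lem:sum}, the modified factors add up to at most $b$ over the children of any cube. Summing from level $n$ up to level $1$, the modified products add up to at most $(2M+2)^db^n$. Each product was multiplied by at least $b^{(Hd+2)\delta n}=b^{n/2}$. Therefore
\begin{equation}\label{eq:total}
\sum_{\substack{Q\text{ of level }n\\Q\cap K\ne\emptyset}}\ \prod_{j=1}^n\varrho^N(Q_j)^p\le(2M+2)^d\,b^{n/2}.
\end{equation}

Let $\Omega(N,n_0)$ be the event that \eqref{eq:total} holds for all $n\ge n_0$ with $a^n\ge10^{-N}$. By Lemma~\ref{lem:ancestors}, it has probability at least $1-2b^{n_0}$ for every $N$. By Fatou's lemma, with probability at least $1-2b^{n_0}$ it occurs for infinitely many $N$. So almost surely there are $n_0$ and a subsequence along which $\Omega(N,n_0)$ occurs.

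\emph{Step 3: the limiting weight.} Pass to a further subsequence along which $\varrho^N(Q)$ converges, to a limit $\varrho(Q)$, for every cube $Q$ of level at least $1$. Then \eqref{eq:total} holds with $\varrho$ in place of $\varrho^N$, for all $n\ge n_0$. For $x\in X_M$, define
\[
\sigma_j(x)=\sup\big\{\limsup\nolimits_N\sigma^N_j(y):y\in K\text{ represents }x\big\}.
\]
If a finite sequence in $X_M$ satisfies \eqref{eq:chain}, then any choice of representatives satisfies the hypotheses of Lemma~\ref{lem:admissible} at level $j$ for all large $N$. So $(\sigma_j)$ is admissible.

If $x\in K$ lies in a level-$j$ cube $Q_j$, and $y\in K$ has $D(x,y)\le27\alpha^j$, then $D_N(y,Q_j)\le28\alpha^j$ for all large $N$. Consequently
\[
\eta+2\sup\{\sigma_j(y):D(x,y)\le27\alpha^j\}\le\varrho(Q_j).
\]
Proposition~\ref{prop:metric} now provides a metric $D'$ on $X_M$, quasisymmetrically equivalent to $D$, and a finite random constant $C'$ with the following property. If $Q$ is a level-$n$ cube and $S\subset Q\cap K$ has $D$-diameter less than $\alpha^n$, then
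\begin{equation}\label{eq:newdiam}
\diam(S;D')\le C'\prod_{j=1}^n\varrho(Q_j).
\end{equation}

\emph{Step 4: covering.} Divide each level-$n$ cube into $10^{nd}$ decimal cubes of side $10^{-n}a^n$. By \eqref{eq:diam} and Fatou's lemma, each of these has $D$-diameter at least $\alpha^n$ with probability at most $C_m10^{-n\theta m}$, for every $m$. Taking $m$ large, the Borel--Cantelli lemma shows that almost surely, for all large $n$, this happens for none of the cubes that meet $K$.

Their intersections with $K$ give a cover of $X_M$. By \eqref{eq:newdiam} and \eqref{eq:total}, the sum of the $p$-th powers of the $D'$-diameters of its members is at most
\[
(C')^p(2M+2)^d\,10^{nd}\,b^{n/2},
\]
which tends to $0$ as $n\to\infty$. Hence $(X_M,D')$ has Hausdorff dimension at most $p$. Letting $p$ decrease to $d$ along a sequence shows that the conformal dimension is almost surely at most $d$. Together with Step 1, this proves Theorem~\ref{thm:main}. \qed

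\begin{thebibliography}{MT26b}

\bibitem[AN84]{AN84} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984).

\bibitem[B\"au23a]{Bau23} J.~B\"aumler. Distances in $\frac1{\|x-y\|^{2d}}$ percolation models for all dimensions. \emph{Comm. Math. Phys.} 404 (2023).

\bibitem[B\"au23b]{Bau23b} J.~B\"aumler. The polynomial growth of the infinite long-range percolation cluster. arXiv:2311.14352.

\bibitem[BB01]{BB01} I.~Benjamini and N.~Berger. The diameter of long-range percolation clusters on finite cycles. \emph{Random Structures Algorithms} 19 (2001).

\bibitem[Ber04]{Ber04} N.~Berger. A lower bound for the chemical distance in sparse long-range percolation models. arXiv:math/0409021.

\bibitem[BHL23]{BHL} I.~Binder, H.~Hakobyan and W.-B. Li. Conformal dimension of the Brownian graph. arXiv:2309.02350.

\bibitem[Bis04]{Bis04} M.~Biskup. On the scaling of the chemical distance in long-range percolation models. \emph{Ann. Probab.} 32 (2004).

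\bibitem[CP13]{CP13} M.~Carrasco Piaggio. On the conformal gauge of a compact metric space. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013).

\bibitem[CP14]{CP14} M.~Carrasco Piaggio. Conformal dimension and canonical splittings of hyperbolic groups. \emph{Geom. Funct. Anal.} 24 (2014).

\bibitem[CGS02]{CGS02} D.~Coppersmith, D.~Gamarnik and M.~Sviridenko. The diameter of a long-range percolation graph. \emph{Random Structures Algorithms} 21 (2002).

\bibitem[DFH23]{DFH23} J.~Ding, Z.~Fan and L.-J. Huang. Uniqueness of the critical long-range percolation metrics. arXiv:2308.00621.

\bibitem[DFH25]{DFH25} J.~Ding, Z.~Fan and L.-J. Huang. Polynomial lower bound on the effective resistance for the one-dimensional critical long-range percolation. \emph{Comm. Pure Appl. Math.} 78 (2025).

\bibitem[DS13]{DS13} J.~Ding and A.~Sly. Distances in critical long range percolation. arXiv:1303.3995.

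\bibitem[Fin92]{Fin92} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20 (1992).

\bibitem[Gri99]{Gri99} G.~Grimmett. \emph{Percolation}, second edition. Springer, 1999.

\bibitem[HW41]{HW41} W.~Hurewicz and H.~Wallman. \emph{Dimension Theory}. Princeton University Press, 1941.

\bibitem[MT10]{MT10} J.~M. Mackay and J.~T. Tyson. \emph{Conformal Dimension: Theory and Application}. American Mathematical Society, 2010.

\bibitem[MT26a]{MT26a} J.~Miller and Y.~Tian. The conformal dimension of the Brownian sphere is two. arXiv:2603.24473.

\bibitem[MT26b]{MT26b} J.~Miller and Y.~Tian. The conformal dimension of the Brownian tree is one. arXiv:2604.25769.

\bibitem[Pan89]{Pan89} P.~Pansu. Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 14 (1989).

\bibitem[RS21]{RS21} E.~Rossi and V.~Suomala. Fractal percolation and quasisymmetric mappings. \emph{Int. Math. Res. Not.} (2021).

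\end{thebibliography}

\end{document}
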